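\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\Ex}{\mathcal{E}\mathrm{x}}
\newcommand{\Osp}{\mathcal{OS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bx}{{\boxtimes}}
\newcommand{\barsmash}{\mathbin{\overline{\wedge}}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ho}{Ho}

\title[Fuller structures by elementary tensors]{Fuller structures on parametrized spectra:\\A proof by elementary tensors}
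\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkiewich and Ponto proved that the bicategory of parametrized spectra has a shadowed $n$-Fuller structure. This says that external smash powers are compatible with composition, cyclic permutation, and the shadow. They build the structure at the point-set level using a rigidity theorem, and then pass its axioms to the homotopy category one at a time.

We give a short proof that works in the homotopy category from the start. The source of each axiom is freely generated by a single ``elementary tensor,'' so the structure maps can be defined, and the axioms checked, on that one element. The same argument gives the base change objects, the equivariant and fiberwise versions, and the change-of-group functors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

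The Lefschetz number of a self-map is a trace in the stable homotopy category \cite{dp}. Its refinement, the Reidemeister trace, is a trace in the bicategory $\Ex$ of parametrized spectra \cite{ponto}. To count periodic points, Malkiewich and Ponto \cite{mp1} apply this trace to the $n$-fold cyclic product of the map. Comparing the result with the trace of the $n$th iterate requires the $n$-fold external smash product to be compatible with composition, with rotation of its factors, and with the shadow. They call these compatibilities a shadowed $n$-Fuller structure.

We give a new proof of the following theorem, which is the main result of \cite{mp}.

\begin{thm}[\S\ref{sec:spectra}]\label{thm:main}
For every $n\geq 1$, the external smash product extends to a shadowed $n$-Fuller structure on $\Ex$.
\end{thm}

The proof also gives the three generalizations in \cite{mp}. The first two require no separate argument.

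\begin{prop}[\S\ref{sec:spectra}]\label{prop:mainbc}
This structure is compatible with a system of base change objects indexed by topological spaces.
\end{prop}

\begin{thm}[\S\ref{sec:spectra}]\label{thm:maineq}
Let $G$ be a finite group and $B$ a $G$-space. Theorem~\ref{thm:main} and Proposition~\ref{prop:mainbc} also hold for the equivariant and fiberwise bicategories $G\Ex$, $\Ex_B$, and $G\Ex_B$.
\end{thm}

For the third, let $H\leq G$ be a subgroup with Weyl group $WH$.

\begin{thm}[\S\ref{sec:functors}]\label{thm:mainfun}
Geometric fixed points and restriction of the action give strong shadow functors
\[ \Phi^H\colon G\Ex_B\to WH\Ex_{B^H},\qquad \iota_H^*\colon G\Ex_B\to H\Ex_B \]
that preserve base change objects up to vertical natural isomorphism. When $B$ is a point, these are functors $G\Ex\to WH\Ex$ and $G\Ex\to H\Ex$.
\end{thm}

The method is the one used for bimodules in elementary algebra. There the associator is defined by $(x\otimes y)\otimes z\mapsto x\otimes(y\otimes z)$, and the pentagon is checked on an elementary tensor. We show that such formulas make literal sense for parametrized spectra, once ``element'' is understood as ``arrow in the total category.'' The one thing to prove is that the generic elementary tensor is a cocartesian arrow (Proposition~\ref{prop:generic}). This is a short induction. It uses only the projection formula and the Beck--Chevalley condition for product projections, which are already needed to define $\Ex$.

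There are two earlier approaches. The preprint \cite{mp2} treats an arbitrary indexed symmetric monoidal category by developing a graphical coherence calculus. Its authors report in \cite{mp} that this proved difficult to verify, and they replace it by an argument specific to spectra. That argument identifies each point-set functor with the action of a multi-span, applies a rigidity theorem from \cite{convenient}, and then chooses subcategories on which the functors in each axiom can be derived together. Unit and base change objects are not fibrant and need extra lemmas, the fiberwise case needs further ones, and geometric fixed points need a second rigidity theorem and a new class of fibrant objects. None of these steps occurs below, and our argument has the generality sought in \cite{mp2}.

Several of our ingredients are borrowed. The shadowed bicategory is due to May and Sigurdsson \cite{ms}, Shulman \cite{framed}, and Ponto and Shulman \cite{ps}. Writing each expression as a pushforward of a pullback of a smash product is the multi-span description of \cite{mp}; the difference is that we keep the cocartesian arrow as part of the data. Deducing coherence from universal arrows that are closed under composition is the principle behind representable multicategories \cite{hermida} and virtual double categories \cite{cs}. Nasu \cite{nasu} applies it to fibrations with cartesian fibers, and the use of variables goes back to Lawvere \cite{lawvere}. Our contribution is the induction in Proposition~\ref{prop:generic}, which handles products, twists, base change objects, and shadows at once, and the resulting proof of the theorems above.

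\subsection*{Organization}
In \S\ref{sec:elements} we introduce elements and prove that generic elements are universal. In \S\ref{sec:structures} we construct all of the structure and check its axioms. In \S\ref{sec:spectra} we specialize to parametrized spectra, which proves the first three results. In \S\ref{sec:functors} we treat change of groups, and confirm that our structure is the same as the one constructed in \cite{mp}.

\section{Universal elements}\label{sec:elements}

Let $\bS$ be a category with finite products and terminal object $\star$. By a \textbf{projection} we mean a map to an object $A$ that is isomorphic over $A$ to one of the form $D\times A\to A$. Isomorphisms are projections, and projections have pullbacks along all maps.

An \textbf{indexed symmetric monoidal category} $\sC$ is a pseudofunctor from $\bS^{\mathrm{op}}$ to symmetric monoidal categories and strong symmetric monoidal functors. We denote its values by $(\sC(A),\otimes,I)$ and $f^*$.

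\begin{defn}\label{df:distributive}
We call $\sC$ \textbf{distributive} if every $f^*$ has a left adjoint $f_!$ and the following hold.
\begin{enumerate}
\item[(PF)] The canonical maps $f_!(K\otimes f^*Z)\to f_!K\otimes Z$ are invertible.
\item[(BC)] The canonical map $a'_!g'^*\to g^*a_!$ is invertible for every pullback square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@R=1.5em{E'\ar[r]^{g'}\ar[d]_{a'}&E\ar[d]^{a}\\ A'\ar[r]^{g}&A}}
\end{equation}
in which $a$ or $g$ is a projection.
\end{enumerate}
\end{defn}

Fix a distributive $\sC$. We call a map $a\colon E\to A$ a \textbf{point} of $A$ at \textbf{stage} $E$, and we write $X(a)$ for $a^*X$. Variables also stand for the projections from a product, so that $X(a,b)\otimes Y(b,c)$ may denote an object of $\sC(A\times B\times C)$.

We suppress the associativity and unit constraints of $\otimes$ and the constraints of the functors $f^*$. To justify this, replace $\sC(E)$ by the equivalent category whose objects are formal products $X_1(a_1)\otimes\cdots\otimes X_k(a_k)$. There these constraints are identities.

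\subsection{Elements}

\begin{defn}
An \textbf{element} of $X\in\sC(A)$ at the point $a\colon E\to A$ is a map $x\colon K\to X(a)$ in $\sC(E)$. We call $K$ its \textbf{domain}. The element is \textbf{universal} if its adjoint $a_!K\to X$ is invertible.
\end{defn}

A map $\phi\colon X\to Y$ sends $x$ to the element $\phi(x)=a^*\phi\circ x$. By adjunction, if $x$ is universal and $y$ is any element of $Y$ with the same point and domain, then there is a unique $\phi$ with $\phi(x)=y$. This $\phi$ is invertible exactly when $y$ is universal.

An element $x$ can be reindexed along $t\colon E'\to E$ to give $x(t)\colon K(t)\to X(at)$, and it can be precomposed with a map into its domain. Both operations commute with applying $\phi$.

\begin{lem}\label{lem:universal}
Let $x\colon K\to X(a)$ be universal, where $a\colon E\to A$.
\begin{enumerate}
\item If $y\colon X\to Y(f)$ is universal, where $f\colon A\to B$, then so is $y(a)\circ x\colon K\to Y(fa)$.
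\item For a square \eqref{eq:square} as in \textup{(BC)}, $x(g')$ is a universal element of $X(g)$ at $a'$.
\item Let $Z\in\sC(D\times A)$, and let $\pr$ denote projection away from $D$. Then $\pr^*x\otimes\id$ is a universal element of $\pr^*X\otimes Z$ at the point $1\times a\colon D\times E\to D\times A$.
\end{enumerate}
\end{lem}

\begin{proof}
The adjoint in (1) is $(fa)_!K\cong f_!a_!K\to f_!X\to Y$, and the adjoint in (2) is $a'_!g'^*K\to g^*a_!K\to g^*X$. All of these maps are invertible. For (3), put $f=1\times a$. By (2), the element $\pr^*x$ is universal. The adjoint of $\pr^*x\otimes\id$ is
\[ f_!(\pr^*K\otimes f^*Z)\to f_!\pr^*K\otimes Z\to \pr^*X\otimes Z, \]
which is therefore invertible by (PF).
\end{proof}

By symmetry, (3) also holds with identity factors on the left of $\pr^*x$, or on both sides.

\subsection{Operations}\label{sec:operations}
A \textbf{1-cell} from $A$ to $B$ is an object of $\sC(A\times B)$. We use four operations on 1-cells, each with a companion operation on elements of a common stage.

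\begin{itemize}
\item For $X\in\sC(A\times B)$ and $Y\in\sC(B\times C)$, let $X\odot Y$ be the pushforward of $X(a,b)\otimes Y(b,c)$ along $A\times B\times C\to A\times C$. The unit $\iota$ of the adjunction is a universal element of $X\odot Y$. Elements $x$ at $(a,b)$ and $y$ at $(b,c)$ give the element
\[ x\odot y=\iota(a,b,c)\circ(x\otimes y)\quad\text{at }(a,c). \]

\item For $X_i\in\sC(A_i\times B_i)$, $1\leq i\leq n$, let $\bx X_i=X_1(a_1,b_1)\otimes\cdots\otimes X_n(a_n,b_n)$, a 1-cell from $\prod A_i$ to $\prod B_i$. Elements $x_i$ at $(a_i,b_i)$ give the element
\[ \bx x_i=x_1\otimes\cdots\otimes x_n\quad\text{at }((a_i),(b_i)). \]

\item For $f\colon A\to B$, let $[f]=(f,1)_!I$, a 1-cell from $B$ to $A$. The unit of the adjunction is a universal element $e_f$ of $[f]$. Each point $a$ of $A$ gives the element
\[ e_f(a)\colon I\to[f](fa,a). \]
We put $U_A=[\id_A]$ and $e=e_{\id}$.

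\item For $X\in\sC(A\times A)$, let $\sh{X}\in\sC(\star)$ be the pushforward of $X(a,a)$ along $A\to\star$. The unit $\iota$ of the adjunction is again universal. An element $x$ at $(a,a)$ gives the element
\[ \cl{x}=\iota(a)\circ x. \]
\end{itemize}

The operations on elements commute with reindexing, with precomposition, and with maps of 1-cells. For instance, $(\phi\odot\psi)(x\odot y)=\phi(x)\odot\psi(y)$.

\subsection{Generic elements}
A \textbf{word} is an expression built by $\odot$ and $\bx$ from the 1-cells $[f]$ and from \textbf{letters}, which stand for arbitrary 1-cells. Each letter occurs once, though different letters may stand for the same 1-cell. A \textbf{value} of a word is an element obtained by replacing each letter by one of its elements and each $[f]$ by some $e_f(a)$, with matching endpoints. We usually omit the point $a$, since the neighboring terms determine it.

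We single out one value of each word $W$ from $A$ to $B$, its \textbf{generic element}. Its stage has the form $D\times B$, and its point has the form $(\lambda(d,b),b)$.

\begin{itemize}
\item For a letter $X$, it is $\id_X$, at the stage $A\times B$.
\item For $[f]$, it is $e_f$, with $D=\star$ and $\lambda=f$.
\item If $V$ and $W$ have generic elements $v$ at $(\lambda(d,b),b)$ and $w$ at $(\mu(d',c),c)$, then the generic element of $V\odot W$ is
\[ v(d,\mu(d',c))\odot w(d',c),\quad\text{at the stage }D\times D'\times C. \]
\item For $\bx W_i$, it is $\bx w_i(d_i,b_i)$, at the stage $\prod D_i\times\prod B_i$.
\end{itemize}

Suppose $W$ is a word from $A$ to $A$, and the point $D\times A\to A\times A$ of its generic element $w$ is a projection. Then we call $\sh{W}$ a \textbf{closed word}. Its generic element is $\cl{w'}$, where $w'$ is $w$ reindexed to the pullback of the diagonal $A\to A\times A$.

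The projection condition holds when $W$ is a nonempty $\odot$-product of letters and $\bx$-products of letters. It continues to hold after composing on either side with $[h]$ for an isomorphism $h$, since this changes the stage and point only by isomorphisms. These are the only cases we need.

\begin{prop}\label{prop:generic}
The generic element of every word and of every closed word is universal.
\end{prop}

\begin{proof}
This is clear for letters and for $[f]$. We proceed by induction.

For $V\odot W$, let $K$ and $L$ be the domains of $v$ and $w$. The generic element is the composite of the three elements
\[ K\otimes L\xrightarrow{\ \id\otimes w\ }K\otimes W\xrightarrow{\ v\otimes\id\ }V\otimes W\xrightarrow{\ \iota\ }V\odot W, \]
whose points are the three maps
\[ D\times(D'\times C)\longrightarrow D\times B\times C\longrightarrow A\times B\times C\longrightarrow A\times C. \]
The first map is the product of $D$ with the point of $w$. The second is the product of the point of $v$ with $C$. So the first two elements are universal by Lemma~\ref{lem:universal}(3), and the composite is universal by Lemma~\ref{lem:universal}(1).

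For $\bx W_i$, the generic element is the composite of the $n$ elements $\id\otimes\cdots\otimes w_i\otimes\cdots\otimes\id$, and the same two parts of the lemma apply.

For $\sh{W}$, the element $w'$ of $W(a,a)$ is universal by Lemma~\ref{lem:universal}(2). Its composite with $\iota$ is universal by Lemma~\ref{lem:universal}(1).
\end{proof}

\begin{rmk}
The condition on closed words cannot be dropped. In $\Ex$, the shadow $\sh{U_A}$ is the suspension spectrum of the free loop space of $A$, and $\cl{e}$ sees only the constant loops. No axiom below has a source of this kind.
\end{rmk}

We need one convention. The domain of a value is the tensor product of the domains of the chosen elements of its letters, in the order written. \emph{When the two sides of an equation list these elements in different orders, we identify their domains by the symmetry isomorphism that matches the letters.} By Mac Lane's coherence theorem, a composite of symmetries depends only on its underlying permutation. Such equations can therefore be chained and substituted into one another, and two chains with the same ends use the same symmetry. This accounts for all signs.

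\begin{cor}\label{cor:principle}
Let $V$ and $W$ be words, or closed words, with generic elements $v$ and $w$.
\begin{enumerate}
\item Two maps out of $V$ that agree on $v$ are equal.
\item Suppose $V$ and $W$ have the same letters, and an isomorphism between the stages of $v$ and $w$ matches their points and the points of their letters. Then there is a unique isomorphism $V\to W$ sending $v$ to $w$. It sends every value of $V$ to the corresponding value of $W$, and it is natural in the letters.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop:generic} gives (1) and the isomorphism in (2).

By induction on $V$, the matching endpoints in a value of $V$ amount to a point $t$ of the stage of $v$. Indeed, for a $\odot$-product, points $(d,b)$ and $(d',c)$ match exactly when $b=\mu(d',c)$. The value on elements $x_1,\ldots,x_k$ of the letters is then $v(t)\circ(x_1\otimes\cdots\otimes x_k)$. The isomorphism commutes with reindexing and precomposition, so it sends this to the corresponding value of $W$.

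Finally, given maps $\phi_j$ of the letters, both routes around the naturality square send the value on $(x_j)$ to the value on $(\phi_j(x_j))$. They agree by (1).
\end{proof}

\section{Structures on the bicategory $\sC/\bS$}\label{sec:structures}

Each structure map in this section is given by a formula on values. When the letters are filled with identity maps, the two sides of the formula are the generic elements of the source and target, and we record their common stage. By Corollary~\ref{cor:principle}(2), the formula then defines a natural isomorphism and holds for all elements. By Corollary~\ref{cor:principle}(1), we can check an axiom by following a value of its source along both sides.

\subsection{The shadowed bicategory}
We begin with the known structure \cite{framed,ps}, since we need its formulas.

Recall from \cite{ponto} that a \textbf{shadow} on a bicategory consists of functors $\sh{-}$ from the endomorphism categories to a fixed category, and natural isomorphisms $\theta\colon\sh{X\odot Y}\to\sh{Y\odot X}$. These must satisfy $\theta\alpha\theta\alpha=\alpha^{-1}\theta$ on $\sh{(X\odot Y)\odot Z}$, $\ell\theta=r$ on $\sh{X\odot U}$, and $r\theta=\ell$ on $\sh{U\odot X}$. Here $\alpha$ is the associator and $\ell,r$ are the unitors.

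\begin{prop}\label{prop:bicat}
The objects of $\bS$, the categories $\sC(A\times B)$, and the operations $\odot$, $U_A$, and $\sh{-}$ form a bicategory with shadow $\sC/\bS$, in which
\begin{equation}\label{eq:bicat}
\begin{aligned}
\alpha((x\odot y)\odot z)&=x\odot(y\odot z) &\qquad&\text{(stage $A\times B\times C\times D$)},\\
\ell(e\odot x)&=x=r(x\odot e) &&\text{(stage $A\times B$)},\\
\theta\cl{x\odot y}&=\cl{y\odot x} &&\text{(stage $A\times B$)}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Both sides of the pentagon send $((x\odot y)\odot z)\odot w$ to $x\odot(y\odot(z\odot w))$. Both sides of the triangle send $(x\odot e)\odot y$ to $x\odot y$. Both sides of the first shadow axiom send $\cl{(x\odot y)\odot z}$ to $\cl{(z\odot x)\odot y}$. In the other two, both sides send $\cl{x\odot e}$, respectively $\cl{e\odot x}$, to $\cl{x}$.
\end{proof}

\subsection{Fuller structure}
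Indices are now taken mod $n$. We recall the definition from \cite{mp1,mp}, writing its diagrams as equations. Iterated $\odot$-products have a fixed bracketing, and $\theta$ applied to such a product includes the necessary rebracketing.

\begin{defn}\label{df:fuller}
A \textbf{shadowed $n$-Fuller structure} on a bicategory with shadow $\sB$ consists of the following.
\begin{itemize}
\item A pseudofunctor $\bx\colon\sB^n\to\sB$. Its natural isomorphisms $m_\bx\colon\bx X_i\odot\bx Y_i\to\bx(X_i\odot Y_i)$ and $i_\bx\colon U_{\bx A_i}\to\bx U_{A_i}$ satisfy
\begin{gather}
(\bx\alpha)\,m_\bx\,(m_\bx\odot1)=m_\bx\,(1\odot m_\bx)\,\alpha,\tag{F1}\\
(\bx\ell)\,m_\bx\,(i_\bx\odot1)=\ell,\qquad(\bx r)\,m_\bx\,(1\odot i_\bx)=r.\tag{F2}
\end{gather}

\item A pseudonatural transformation to $\bx$ from its composite with the cyclic shift of $\sB^n$. This consists of 1-cells $T=T_{(A_i)}$ from $\bx A_{i+1}$ to $\bx A_i$, and natural isomorphisms
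\[ \vartheta\colon T_{(A_i)}\odot\bx X_i\to\bx X_{i+1}\odot T_{(B_i)},\qquad X_i\in\sB(A_i,B_i), \]
that satisfy
\begin{gather}
\vartheta\,(1\odot m_\bx)\,\alpha=(m_\bx\odot1)\,\alpha^{-1}\,(1\odot\vartheta)\,\alpha\,(\vartheta\odot1),\tag{F3}\\
\vartheta\,(1\odot i_\bx)\,r^{-1}=(i_\bx\odot1)\,\ell^{-1}.\tag{F4}
\end{gather}

\item Natural isomorphisms
\[ \tau\colon\sh{T_{(A_{i-1})}\odot\bx Z_i}\to\sh{Z_1\odot\cdots\odot Z_n},\qquad Z_i\in\sB(A_{i-1},A_i). \]
For $X_i\in\sB(A_{i-1},B_i)$ and $Y_i\in\sB(B_i,A_i)$, these satisfy
\begin{equation}
\theta\,\tau\,(1\odot m_\bx)=\tau\,(1\odot m_\bx)\,\alpha\,\theta\,\alpha\,(\vartheta\odot1)\,\alpha^{-1}\tag{F5}
\end{equation}
as maps $\sh{T\odot(\bx X_i\odot\bx Y_i)}\to\sh{Y_1\odot X_2\odot\cdots\odot Y_n\odot X_1}$.
\end{itemize}
\end{defn}

In $\sC/\bS$ we take $\bx$ to be the product on 0-cells and the operation of \S\ref{sec:operations} on hom categories. We take $T_{(A_i)}=[\Gamma]$, where $\Gamma\colon\prod A_i\to\prod A_{i+1}$ is the cyclic shift.

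\begin{prop}\label{prop:fuller}
The following formulas define a shadowed $n$-Fuller structure on $\sC/\bS$.
\begin{equation}\label{eq:fuller}
\begin{aligned}
m_\bx(\bx x_i\odot\bx y_i)&=\bx(x_i\odot y_i)&\qquad&\text{(stage $\textstyle\prod(A_i\times B_i\times C_i)$)},\\
i_\bx(e)&=\bx e&&\text{(stage $\textstyle\prod A_i$)},\\
\vartheta(e_\Gamma\odot\bx x_i)&=\bx x_{i+1}\odot e_\Gamma&&\text{(stage $\textstyle\prod(A_i\times B_i)$)},\\
\tau\cl{e_\Gamma\odot\bx z_i}&=\cl{z_1\odot\cdots\odot z_n}&&\text{(stage $\textstyle\prod A_i$)}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
We first check the points in the last two formulas. If $x_i$ is at $(a_i,b_i)$, then both $e_\Gamma(a)\odot\bx x_i$ and $\bx x_{i+1}\odot e_\Gamma(b)$ are at $(\Gamma a,b)$, and the $a_i$ and $b_i$ are unconstrained. If $z_i$ is at $(a'_i,a_i)$, then $e_\Gamma(a')\odot\bx z_i$ is at $(\Gamma a',a)$. This lies on the diagonal exactly when $a'_i=a_{i-1}$ for all $i$, which is also the condition for $\cl{z_1\odot\cdots\odot z_n}$ to be defined. So Corollary~\ref{cor:principle}(2) applies.

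The two sides of each of the first four axioms act as follows.
\[
\begin{array}{lrcl}
\text{(F1)}&(\bx x_i\odot\bx y_i)\odot\bx z_i&\mapsto&\bx(x_i\odot(y_i\odot z_i)),\\[2pt]
\text{(F2)}&e\odot\bx x_i\ \text{ or }\ \bx x_i\odot e&\mapsto&\bx x_i,\\[2pt]
\text{(F3)}&(e_\Gamma\odot\bx x_i)\odot\bx y_i&\mapsto&\bx(x_{i+1}\odot y_{i+1})\odot e_\Gamma,\\[2pt]
\text{(F4)}&e_\Gamma&\mapsto&\bx e\odot e_\Gamma.
\end{array}
\]
The source of (F5) is a closed word, with values $\cl{e_\Gamma\odot(\bx x_i\odot\bx y_i)}$. The left side sends this successively to
\[ \cl{e_\Gamma\odot\bx(x_i\odot y_i)},\quad\cl{x_1\odot y_1\odot\cdots\odot x_n\odot y_n},\quad\cl{y_1\odot x_2\odot\cdots\odot y_n\odot x_1}. \]
The right side sends it, apart from rebracketing, to
\begin{gather*}
\cl{\bx x_{i+1}\odot e_\Gamma\odot\bx y_i},\quad\cl{e_\Gamma\odot\bx y_i\odot\bx x_{i+1}},\quad\cl{e_\Gamma\odot\bx(y_i\odot x_{i+1})},\\
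\cl{y_1\odot x_2\odot\cdots\odot y_n\odot x_1}.
\end{gather*}
The results agree.
\end{proof}

\subsection{Base change}
We again follow the definitions of \cite{mp}. A \textbf{vertical natural isomorphism} between pseudofunctors that agree on 0-cells is an invertible icon. That is, it is a natural family of invertible 2-cells that commutes with the composition and unit isomorphisms.

\begin{defn}
A \textbf{system of base change objects} is a pseudofunctor $[\,]\colon\bS\to\sB$, where $f\colon A\to B$ goes to a 1-cell $[f]$ from $B$ to $A$. We write $m_{[]}\colon[g]\odot[f]\to[gf]$ and $i_{[]}\colon U\to[\id]$ for its structure maps. It is \textbf{compatible} with a shadowed $n$-Fuller structure if $T=[\Gamma]$ and there are isomorphisms $\nu\colon\bx[f_i]\to[\prod f_i]$ such that
\begin{gather}
\nu\,(\bx m_{[]})\,m_\bx=m_{[]}\,(\nu\odot\nu),\qquad\nu\,(\bx i_{[]})\,i_\bx=i_{[]},\tag{B1}\\
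m_{[]}\,(\nu\odot1)\,\vartheta=m_{[]}\,(1\odot\nu)\quad\text{on }T\odot\bx[f_i].\tag{B2}
\end{gather}
Condition (B1) says that $\nu$ is a vertical natural isomorphism.
\end{defn}

\begin{prop}\label{prop:bc}
The 1-cells $[f]$ form a compatible system of base change objects for $\sC/\bS$, with $i_{[]}=\id$ and
\begin{equation}\label{eq:bc}
\begin{aligned}
m_{[]}(e_g(fa)\odot e_f(a))&=e_{gf}(a)&\qquad&\text{(stage $A$)},\\
\nu(\bx e_{f_i}(a_i))&=e_{\prod f_i}((a_i))&&\text{(stage $\textstyle\prod A_i$)}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Both sides of the associativity axiom for $[\,]$ send $(e_h\odot e_g)\odot e_f$ to $e_{hgf}$. The unit axioms hold because $m_{[]}$ and the relevant unitor both send $e\odot e_f$, respectively $e_f\odot e$, to $e_f$.

In (B1), both sides of the first equation send $\bx e_{g_i}\odot\bx e_{f_i}$ to $e_{\prod g_if_i}$, and both sides of the second fix $e$. In (B2), the two sides send $e_\Gamma\odot\bx e_{f_i}$ to $e_{(\prod f_{i+1})\Gamma}$ and to $e_{\Gamma(\prod f_i)}$. These are equal, since $(\prod f_{i+1})\Gamma=\Gamma(\prod f_i)$.
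\end{proof}

\section{The bicategories $\Ex$, $G\Ex$, $\Ex_B$, and $G\Ex_B$}\label{sec:spectra}

Let $G$ be a finite group. Let $G\Osp^c$ be the category of freely $f$-cofibrant parametrized orthogonal $G$-spectra over all $G$-spaces, in the (CG) convention of \cite{convenient}. Inverting the stable equivalences over each base space gives the homotopy category $\Ho G\Osp$.

Recall that a \textbf{symmetric monoidal bifibration} over $\bS$ is a strict symmetric monoidal functor to $(\bS,\times)$ that is a bifibration, and whose product preserves cartesian and cocartesian arrows. We use one foundational fact about parametrized spectra.

\begin{thm}[{\cite[Thms 6.1.1 and 7.4.4]{convenient}; see also \cite[\S13.7]{ms}}]\label{thm:input}
Under the external smash product $\barsmash$, the category $\Ho G\Osp$ is a symmetric monoidal bifibration over $G\Top$. It satisfies the Beck--Chevalley condition for homotopy pullback squares of $G$-spaces.
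\end{thm}

The fibers $\sC(A)=\Ho G\Osp(A)$ therefore form an indexed symmetric monoidal category with $X\otimes Y=\Delta^*(X\barsmash Y)$ \cite[\S12]{framed}. Its elements are the arrows of $\Ho G\Osp$, and its universal elements are the cocartesian arrows.

Let $G\Fib_B$ be the category of equivariant Hurewicz fibrations $A\to B$ and all $G$-maps over $B$. Its product is $\times_B$, and $G\Fib_\star=G\Top$. We restrict $\sC$ along the forgetful functor $G\Fib_B\to G\Top$.

\begin{lem}\label{lem:distributive}
The indexed category $\sC$ is distributive over $G\Fib_B$.
\end{lem}

\begin{proof}
A projection $D\times_BA\to A$ is an equivariant Hurewicz fibration, and its pullbacks in $G\Fib_B$ are pullbacks of $G$-spaces. So the squares in (BC) are homotopy pullbacks.

Condition (PF) does not involve $B$. Let $x\colon K\to X(f)$ be universal, where $f\colon E\to A$, and let $Z\in\sC(A)$. Then $x\barsmash\id_Z$ is cocartesian over $f\times1$. Consider the diagram
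\[ \xymatrix@R=1.5em{E\ar[r]^-{(1,f)}\ar[d]_f&E\times A\ar[d]^{f\times1}\ar[r]^-{\pr_1}&E\ar[d]^f\\ A\ar[r]^-\Delta&A\times A\ar[r]^-{\pr_1}&A.} \]
The right square and the outer rectangle are homotopy pullbacks, so the left square is one as well. Reindexing $x\barsmash\id_Z$ along the left square gives $x\otimes\id$, which is therefore universal. This is (PF).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Proposition~\ref{prop:mainbc}, and Theorem~\ref{thm:maineq}]
The shadowed bicategory $G\Ex_B$ is the one associated to this indexed category by \cite[17.1.3]{ms} and \cite[Thm 5.2]{ps}. Its cells, composition, units, and shadow are those of $\sC/G\Fib_B$.

Its associator, unitors, and rotator are ours as well. They are composites of Beck--Chevalley maps, projection maps, and the constraints of $\otimes$, $f^*$, and $f_!$. As in the proof of Lemma~\ref{lem:universal}, each of these maps is defined by carrying a unit of an adjunction to the corresponding reindexed, tensored, or composed unit. The composites thus satisfy \eqref{eq:bicat}, which characterizes them. (One can also construct $\Ex$ by deriving a point-set bicategory, with the same result \cite[Thm 6.4.8]{convenient}. We check this directly in \S\ref{sec:pointset}.)

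Now apply Propositions~\ref{prop:fuller} and~\ref{prop:bc}. The functor $\bx$ is the derived external smash product relative to $B$, and $[f]$ is the fiberwise suspension spectrum of the graph of $f$. The other three bicategories are the cases in which $G$ is trivial, $B$ is a point, or both.
\end{proof}

\section{Change of groups and comparison with point-set models}\label{sec:functors}

\subsection{Maps of indexed categories}
Let $\sC$ and $\sC'$ be distributive over $\bS$ and $\bS'$. Let $F\colon\bS\to\bS'$ preserve finite products; we suppress its product comparison isomorphisms.

\begin{defn}\label{df:map}
A \textbf{map} $\Phi\colon\sC\to\sC'$ over $F$ consists of oplax symmetric monoidal functors $\Phi\colon\sC(A)\to\sC'(FA)$, and monoidal natural transformations $\Phi(X(a))\to(\Phi X)(Fa)$ that respect composition and identities in $\bS$. We require that for each universal element $x\colon K\to X(a)$, the element
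\[ \Phi x\colon\Phi K\to\Phi(X(a))\to(\Phi X)(Fa) \]
is universal. We write $\delta$ for any of the resulting maps
\[ \Phi(X_1(a_1)\otimes\cdots\otimes X_k(a_k))\to(\Phi X_1)(Fa_1)\otimes\cdots\otimes(\Phi X_k)(Fa_k),\qquad k\geq0. \]
The map $\Phi$ is \textbf{strong} if every $\delta$ is invertible.
\end{defn}

For example, take a strong symmetric monoidal functor between symmetric monoidal bifibrations that lies over $F$ and preserves cocartesian arrows. The product $X_1(a_1)\otimes\cdots\otimes X_k(a_k)$ has a cartesian arrow to the external product of the $X_j$. Factoring the image of this arrow through a cartesian arrow defines $\delta$, and uniqueness of such factorizations gives the compatibilities in Definition~\ref{df:map}. This $\delta$ is invertible exactly when the image is cartesian.

Any map $\Phi$ takes generic elements to universal elements. We can therefore define comparison maps $c$ by imposing the following formulas on generic elements.
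\begin{align*}
c\colon\Phi(X\odot Y)&\to\Phi X\odot\Phi Y,&c(\Phi(x\odot y))&=(\Phi x\odot\Phi y)\circ\delta,\\
c\colon\Phi(\bx X_i)&\to\bx\Phi X_i,&c(\Phi(\bx x_i))&=(\bx\Phi x_i)\circ\delta,\\
c\colon\Phi[f]&\to[Ff],&c(\Phi(e_f(a)))&=e_{Ff}(Fa)\circ\delta,\\
c\colon\Phi\sh{X}&\to\sh{\Phi X},&c(\Phi\cl{x})&=\cl{\Phi x}.
\end{align*}
The maps $\delta$ are natural and compatible with reindexing. So, as in Corollary~\ref{cor:principle}, the formulas hold for all elements and the maps $c$ are natural.

For a word or closed word $W$, let $W^\Phi$ be the result of applying $\Phi$ to its letters and $F$ to its maps. Iterating $c$ gives a map $c_W\colon\Phi W\to W^\Phi$. If $w$ and $w^\Phi$ are the generic elements, then by induction
\begin{equation}\label{eq:cw}
c_W(\Phi w)=w^\Phi\circ\delta.
\end{equation}

\begin{prop}\label{prop:maps}
The map $c_W$ is invertible whenever the map $\delta$ in \eqref{eq:cw} is. For each structure map $\phi\colon V\to W$ in \eqref{eq:bicat}, \eqref{eq:fuller}, and \eqref{eq:bc}, we have
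\[ c_W\circ\Phi\phi=\phi\circ c_V. \]
\end{prop}

\begin{proof}
The first claim holds because $\Phi w$ and $w^\Phi$ are universal. For the second, recall that $\delta$ commutes with symmetries. Both sides therefore send the universal element $\Phi v$ to $w^\Phi\circ\delta$.
\end{proof}

A \textbf{strong shadow functor} \cite{ponto} is a pseudofunctor $\Phi$, a functor between the targets of the shadows, and a natural isomorphism $\sh{\Phi X}\cong\Phi\sh{X}$. The two resulting maps $\sh{\Phi X\odot\Phi Y}\to\Phi\sh{Y\odot X}$, formed using $\theta$ and $\Phi\theta$, must agree.

\begin{cor}\label{cor:strong}
A strong map induces a strong shadow functor $\Phi\colon\sC/\bS\to\sC'/\bS'$ and a vertical natural isomorphism $\Phi\circ[\,]\cong[\,]\circ F$.
\end{cor}

\begin{proof}
Take $F$ on 0-cells, and use $c^{-1}$ for the composition, unit, and shadow isomorphisms. The cases $\phi=\alpha,\ell,r$ of Proposition~\ref{prop:maps} are the pseudofunctor axioms, and the case $\phi=\theta$ is the shadow axiom. The case $\phi=m_{[]}$ says that $c\colon\Phi[f]\to[Ff]$ respects composition. It respects units because $U_A=[\id_A]$.
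\end{proof}

\subsection{Geometric fixed points and restriction}
We now need the relation between the point-set category and the homotopy category. The following facts are part of the construction behind Theorem~\ref{thm:input}; see \cite[Thms 1.0.2, 6.1.1, and 7.4.4]{convenient}.

\begin{itemize}
\item The category $G\Osp^c$ is a symmetric monoidal bifibration that satisfies the Beck--Chevalley condition for all pullback squares.
\item The localization $\gamma\colon G\Osp^c\to\Ho G\Osp$ is strong symmetric monoidal. It preserves all cocartesian arrows, and those cartesian arrows whose target is level $h$-fibrant.
\item Level $h$-fibrant spectra in $G\Osp^c$ are closed under $\barsmash$. For $X$ over $A$, the spectrum $PX=(\ev_1)_!(\ev_0)^*X$, formed using the two evaluations $A^{[0,1]}\to A$, is a natural level $h$-fibrant replacement.
\end{itemize}

We also use the basic point-set properties of the change-of-group functors. The functor $\Phi^H\colon G\Osp^c\to WH\Osp^c$ lies over $A\mapsto A^H$, and $\iota_H^*\colon G\Osp^c\to H\Osp^c$ lies over the forgetful functor. Each is strong symmetric monoidal, commutes with pullback and pushforward (that is, preserves cartesian and cocartesian arrows), and preserves stable equivalences. For $\Phi^H$ see \cite[\S9, Prop 9.3 and Lem 9.6]{mp1}, where the monoidal structure is the parametrized form of \cite[V.4.7]{mm}. For $\iota_H^*$ see \cite[\S\S7.2 and 7.4]{convenient}.

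\begin{proof}[Proof of Theorem~\ref{thm:mainfun}]
Let $\Phi$ be $\Phi^H$ or $\iota_H^*$, and let $F$ be the corresponding functor on base spaces. Since $\Phi$ preserves stable equivalences, it descends to a strong symmetric monoidal functor of homotopy categories. Up to isomorphism, every cocartesian arrow there comes from a point-set cocartesian arrow, so these are preserved.

Up to isomorphism, every cartesian arrow comes from a point-set cartesian arrow $f^*PX\to PX$. Its image under $\Phi$ is a point-set cartesian arrow with target $\Phi PX$. Since $F$ preserves path spaces and $\Phi$ commutes with pullback and pushforward, we have $\Phi PX\cong P\Phi X$. This target is level $h$-fibrant, so the image is cartesian in the homotopy category. Hence $\Phi$ is a strong map.

Finally, $F$ preserves fiber products, and it preserves Hurewicz fibrations because it preserves path-lifting functions. So $\Phi$ restricts to a strong map from the indexed category over $G\Fib_B$ to the one over $WH\Fib_{B^H}$, respectively $H\Fib_B$. Apply Corollary~\ref{cor:strong}.
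\end{proof}

\subsection{Comparison with point-set models}\label{sec:pointset}
For geometric applications it is useful to know that the structure comes from the point-set level. The proof of Lemma~\ref{lem:distributive} also applies to $G\Osp^c$, so \S\ref{sec:structures} gives a point-set version of every structure map.

\begin{prop}
The operations and structure maps on $G\Ex_B$ are the right derived functors and derived transformations of their point-set versions.
\end{prop}

\begin{proof}
The localization $\gamma$ is a map in the sense of Definition~\ref{df:map}, and it restricts to a map over $G\Fib_B$. Suppose the letters of $W$ are level $h$-fibrant. Then so is their external smash product, so the map $\delta$ in \eqref{eq:cw} is invertible. By Proposition~\ref{prop:maps}, $c_W$ is invertible.

In particular, we get isomorphisms $\gamma[f]\cong[f]$ and $\gamma(PX\odot PY)\cong\gamma X\odot\gamma Y$, and similar ones for $\bx$ and $\sh{-}$. By naturality, these identify each $c$ with the canonical map from a functor to its right derived functor.

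The derived transformation of a point-set structure map $\phi\colon V\to W$ is the natural map $\tilde\phi$ with $\tilde\phi\circ c_V=c_W\circ\gamma\phi$. This equation determines $\tilde\phi$, because every letter is equivalent to a level $h$-fibrant one. By Proposition~\ref{prop:maps}, our structure map satisfies it.
\end{proof}

\begin{rmk}
The point-set structure maps of \cite{mp} are characterized there as the only natural isomorphisms between their sources and targets, after forgetting any group action. They must therefore equal ours. So we have constructed the same shadowed $n$-Fuller structure and base change objects as \cite{mp}, and they can be used in \cite{mp1} without change.
\end{rmk}

\end{document}
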